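\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\operatorname{ft}}
\newcommand{\mft}{\operatorname{mft}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PATH}{\mathrm{PATH}}
\newcommand{\REG}{\mathrm{REG}}
\newcommand{\room}{\mathcal{R}}
\newcommand{\hall}{\mathcal{B}}

\begin{document}
\title{On Grid Firing Squads and the Nonexistence of Minimal-Time Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The firing squad synchronization problem asks for a finite automaton whose copies, placed on a finite connected subset of $\Z^d$ and started from one cell, all fire at the same moment.
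Each shape has a minimum firing time, the best time that any solution achieves on it, and a solution is minimal-time if it achieves this time on every shape.
Such solutions exist for lines and rectangles.
Their existence was open for paths and for arbitrary regions in dimensions 2 and 3: the strongest known result excluded them in dimension 3 assuming $\mathrm{P}\neq\mathrm{NP}$.
We prove, with no assumption, that they do not exist in any dimension $d\geq 2$.
On paths, every solution with $s$ states is late by $\Omega(N/\log s)$ steps on some path of at most $N$ cells.
On regions, every solution is slower than the minimum firing time by a factor arbitrarily close to 3, and the constant 3 is optimal.
\end{abstract}

\section{Introduction}

The firing squad synchronization problem is one of the oldest problems on cellular automata \cite{Moore}.
Identical finite automata sit on the nodes of a network of unknown size.
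One of them, the general, is activated, and all of them must later enter a firing state simultaneously and for the first time.
Much of the literature looks for solutions that are as fast as possible on every network of a given family.
These were found for lines with the general at one end \cite{Waksman,Balzer}, for lines with the general anywhere \cite{MooreLangdon}, and for rectangles and squares \cite{Shinahr}.
This paper deals with shapes that are not fixed in advance: all paths, or all connected regions, of a grid.

\textbf{Firing squads in grids.}
Synchronization of arbitrary planar shapes was studied by Kobayashi in 1977 \cite{Kob77}.
Nishitani and Honda \cite{NH} gave a solution for all graphs of bounded degree that fires in time $3r+O(1)$, where $r$ is the largest distance from the general.
Their solution makes no use of geometry, and geometry can help.
A path may wind so as to shut itself in a closed room, and a cell that knows this has a bound on the length of the path before anyone has seen its end.
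The minimum firing time of a grid path is therefore governed by the longest self-avoiding extensions of its prefixes \cite{Kob78,Kob01}.

\textbf{Minimal time and information barriers.}
This dependence has been used to give conditional evidence against minimal-time solutions.
Kobayashi \cite{Kob01} showed that one for planar paths would give a polynomial-time algorithm for a path extension problem for which none is known.
Goldstein and Kobayashi \cite{GK} showed that one for three-dimensional paths would imply $\mathrm{P}=\mathrm{NP}$.
Unconditional results exist for other variants: lines with sub-generals \cite{Yam}, and L-shapes and rectangular walls with a fixed ratio of sides \cite{Kob19a}.
For the paths of $\Z^2$ and $\Z^3$, Kobayashi \cite{Kob19b} recorded in 2019 that no proof of nonexistence was known, and we know of no later one.

We replace computational hardness by a shortage of information, following an idea of Nalin and Theyssier \cite{NT} about turedos, which are Turing machines with a self-avoiding head.
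In the proof of their Theorem 2, a long word is laid along the trajectory, and the trajectory then comes back to test one of its letters.
The simulator cannot read the letter on the spot, because its own trail is in the way, and it cannot have carried the whole word along.
A firing squad has the same handicap.
Two parts of a shape can lie a few cells apart, and jointly decide whether a room is closed, although messages between them must go the long way round.

\textbf{Our contributions.}
Section~\ref{sec:def} fixes the model.
Section~\ref{sec:trap} builds shapes whose minimum firing time is small, and Section~\ref{sec:imp} shows that no single automaton keeps up with all of them.
In every dimension $d\geq2$ we obtain the following:
\begin{enumerate}
\item every $s$-state solution for paths exceeds the minimum firing time by $\Omega(N/\log s)$ on some path of at most $N$ cells (Theorem~\ref{thm:path});
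\item hence no class of shapes between paths and regions has a minimal-time solution, which settles the variants known as 2PATH, g-2PATH, 2REG, 3PATH, g-3PATH and 3REG (Corollary~\ref{cor:none});
\item every solution for regions, whatever its number of states, is slower than the minimum firing time by a factor $3-\varepsilon$ on arbitrarily large regions (Theorem~\ref{thm:reg});
\item hence the solution of Nishitani and Honda has the best possible asymptotic ratio to the minimum firing time (Corollary~\ref{cor:three}).
\end{enumerate}

Several tools are borrowed.
Lemma~\ref{lem:cone} is the classical lower-bound argument for firing squads, and Lemma~\ref{lem:wire} is a form of Kobayashi's construction of solutions tailored to one shape \cite{Kob78}.
The limited information carried by the first few waves leaving the general is exploited in \cite{Yam,Kob19a}, and crossing sequences go back to Hennie \cite{Hennie}.
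What is new is the use of rooms whose closure depends on a long word that the cells concerned cannot learn in time.

\section{Definitions}\label{sec:def}

Fix $d\geq2$. Elements of $\Z^d$ are \emph{cells}.
Two cells are \emph{adjacent} if their $\ell^1$ distance is 1, and two sets are \emph{apart} if their $\ell^1$ distance is at least 2.
We write $\partial K$ for the set of cells outside $K$ that are adjacent to $K$.
Logarithms are in base 2.

A \emph{region} is a finite connected set $C\subset\Z^d$ with a distinguished cell $g$, the \emph{general}, considered up to translation.
We write $\dist_C$ for the graph distance inside $C$, and $\rad(C)=\max_{v\in C}\dist_C(g,v)$.
A \emph{path} is a sequence of distinct cells $v_0,\dots,v_{n-1}$ in which $v_i$ and $v_j$ are adjacent exactly when $|i-j|=1$.
Let $\REG_d$ be the class of all regions, and $\PATH_d$ the class of paths whose general is $v_0$.
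The class of paths with the general anywhere lies between these two.

\begin{definition}[Automaton]
An \emph{automaton} has a finite set of states, three of which are distinguished and distinct: the quiescent, general and firing states.
On a region $C$, the cell $g$ starts in the general state and all other cells start quiescent.
At each step, every cell computes its new state from its own state and those of its $2d$ neighbours, reading a symbol $\#$ for a neighbour outside $C$.
A quiescent cell that sees only quiescent states and $\#$ remains quiescent.
\end{definition}

\begin{definition}[Solution]
An automaton $A$ is a \emph{solution} for a class $\Gamma$ of regions if, for each $C\in\Gamma$, there is a time $\ft(C,A)$ at which all cells of $C$ are in the firing state and before which none is.
The \emph{minimum firing time} $\mft_\Gamma(C)$ is the least value of $\ft(C,A)$ over all solutions for $\Gamma$.
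A solution is \emph{minimal-time} if $\ft(C,A)=\mft_\Gamma(C)$ for all $C\in\Gamma$.
\end{definition}

Some authors allow several firing states, or let the initial state of the general depend on which of its neighbours are present.
Our proofs apply to these conventions too.

The only external result we need is the theorem of Nishitani and Honda \cite{NH}, specialized to grids: \emph{$\REG_d$ has a solution that fires every region $C$ by time $3\rad(C)+O(1)$.}
We write $\mft$ for $\mft_{\REG_d}$.
A solution for $\REG_d$ is a solution for every subclass, so
\begin{equation}\label{eq:sub}
\mft_\Gamma(C)\leq\mft(C)\qquad\text{whenever } C\in\Gamma\subseteq\REG_d .
\end{equation}

\begin{lemma}\label{lem:cone}
Let $A$ be any automaton.
\begin{enumerate}
\item[(a)] A cell $v$ of a region $C$ is quiescent before time $\dist_C(g,v)$. In particular, no solution fires $C$ before time $\rad(C)$.
\item[(b)] Let $C\subseteq C'$ be regions with the same general, and suppose that no cell of $C$ other than $e\neq g$ has a neighbour in $C'\setminus C$. Then each $v\in C$ has the same state in $C$ and in $C'$ at all times $t<\dist_C(g,e)+\dist_C(e,v)$.
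\end{enumerate}
\end{lemma}
\begin{proof}
Both parts go by induction on time, and (a) is immediate.
In (b), we have $\dist_{C'}(g,e)=\dist_C(g,e)$, so the case $v=e$ follows from (a).
Any other $v$ has the same neighbours in both regions.
The induction hypothesis applies at time $t-1$ to $v$ and to these neighbours.
\end{proof}

\begin{example}[Three trips]\label{ex:three}
Let $C$ be a straight segment of radius $r\geq1$ with the general at its centre, and let $A$ be a solution for $\REG_d$.
Prolong one end of $C$ very far.
By Lemma~\ref{lem:cone}(b), the other end does not notice before time $3r$.
By Lemma~\ref{lem:cone}(a), it cannot fire that early in the prolonged segment.
Hence $\ft(C,A)\geq3r$.
\end{example}

\section{Trapping Results}\label{sec:trap}

\subsection{No Way Out, No Need to Wait}

Example~\ref{ex:three} needs space for the prolongation.
When the part of a region already explored leaves no such space, an automaton designed for that part can fire early.

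Let $K$ be a region with general $g$, and let $M\subseteq\partial K$.
A region $C$ with the same general \emph{continues} $(K,M)$ if $K\subseteq C$ and $C\cap\partial K=M$.
Thus $C$ can leave $K$ only through the cells of $M$, which we call \emph{mouths}.

\begin{lemma}\label{lem:wire}
Let $z\in K$ and $\theta=\max_{v\in K}\bigl(\dist_K(g,v)+\dist_K(v,z)\bigr)$.
Suppose that, in every region that continues $(K,M)$, all cells are within distance $D$ of $z$.
Then every such region $C$ satisfies $\mft(C)\leq\theta+D+1$.
\end{lemma}
\begin{proof}
Put $T=\theta+D+1$.
The \emph{report} of a cell consists of its position relative to $g$ and the set of its neighbours that belong to the region.
Consider the automaton in which, up to time $T$, every non-quiescent cell stores the current time, its position and a set of reports.
A cell wakes up when it has a non-quiescent neighbour, from which it reads the time and deduces its position.
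It writes its own report at that step (the general does so at time 1), and at every step it adds the reports held by its neighbours.
At time $T$, a cell fires if it holds, for every $v\in K$, the report that $v$ has in the continuations of $(K,M)$.
Otherwise it becomes idle for ever, as does any cell woken later.
This uses finitely many states.

If $C$ does not continue $(K,M)$, no cell ever holds these reports, so no cell fires.
If it does, the report of $v\in K$ reaches $z$ by time $\theta+1$, and every other cell by time $T$.
So all cells fire at time $T$.

Run this automaton in parallel with a solution for $\REG_d$, and fire as soon as one of the two does.
Each of them fires all cells at once or none at all, so the result is a solution for $\REG_d$.
\end{proof}

\subsection{A Cage Made of One Thread}\label{sec:cage}

We now want a short path that shuts itself in a large room, except for a single cell left open.
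A long box with a large constant cross-section will do.
We build its walls from a bounded number of pieces, and join the pieces afterwards.

Write cells as $(x,y,c)$ with $c\in\Z^{d-2}$, and call the set of cells with a given $c$ the \emph{plane $c$}.
A plane is even or odd according to the sum of the coordinates of $c$.
Distinct even planes are apart.
For $d=2$ there is only the plane $0$, and everything concerning other planes can be skipped.

Fix integers $\ell\geq q\geq10$ with $q\equiv2\pmod 4$.
The \emph{rim} is the boundary of the rectangle $[0,\ell]\times[0,q]$, and the \emph{inside} is $[1,\ell-1]\times[1,q-1]$.
Let $\Lambda$ be the set of even $c$ with $\|c\|_\infty\leq q$.
Let $\Lambda^+$ be the set of even $c\notin\Lambda$ at $\ell^1$ distance 2 from $\Lambda$.
The \emph{cage} has one piece in each plane of $\Lambda\cup\Lambda^+$.
\begin{itemize}
\item The \emph{main piece} lies in plane $0$ (see Figure~\ref{fig:cage}). It is the path with successive corners
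\begin{gather*}
(\ell,-2),\ (0,-2),\ (0,0),\ (\ell,0),\ (\ell,q),\\ (0,q),\ (0,4),\ (2,4),\ (2,q-2),\ (\ell-2,q-2).
\end{gather*}
It contains the whole rim except $(0,1)$, $(0,2)$ and $(0,3)$.
Its last cell $z$ is the \emph{head}, and $o=(0,2,0)$ is the \emph{keyhole}.
\item For $c\in\Lambda\setminus\{0\}$, the piece is a \emph{ring}: the rim minus the cell $(\ell,\eta(c))$.
Here $\eta(c)=2$ if the first coordinate of $c$ is $0$ or $1$ modulo $4$, and $\eta(c)=4$ otherwise.
\item For $c\in\Lambda^+$, the piece is a \emph{lid}: the rows $y=0,2,\dots,q$ of the rectangle, joined by the cells $(0,1),(\ell,3),(0,5),\dots$ into a path from $(\ell,0)$ to $(\ell,q)$.
\end{itemize}
The pieces are paths, pairwise apart.
All their ends other than $z$ have $x=\ell$ and are pairwise at distance at least 2.

The \emph{room} $\room$ consists of $o$ and of the cells $(x,y,c)$ with $(x,y)$ in the inside and $c$ in $\Lambda$ or adjacent to $\Lambda$.
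It contains the box
\[\hall=[4,\ell-2]\times[2,q-4]\times[-q+1,q-1]^{d-2},\]
which is apart from every piece.
A \emph{filling} is a sequence of cells of $\room$ that prolongs the main piece beyond $z$ into a path and is apart from the other pieces.
Let $E$ be the largest number of cells in a filling.
We will never need its exact value.

\begin{lemma}\label{lem:cage}
There are constants $\alpha,\beta>0$, depending only on $d$, such that:
\begin{enumerate}
\item[(a)] the cage and the set $\room\setminus\hall$ each have at most $\beta q^{d-2}\ell$ cells;
\item[(b)] $E\geq\alpha q^{d-1}\ell$;
\item[(c)] every cell of $\partial\room$ other than $(-1,2,0)$ is equal or adjacent to a cell of the cage different from $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The main piece and the $O(q^{d-2})$ rings have $O(\ell)$ cells each.
The $O(q^{d-3})$ lids have $O(q\ell)$ cells each.
The room lies in $[0,\ell]\times[0,q]\times[-q-1,q+1]^{d-2}$, and each side of this box exceeds the corresponding side of $\hall$ by at most 6.

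(b) Consider the cells of $\hall$ that have non-negative $c$ coordinates and are congruent to $(\ell-2,q-4,0)$ modulo 2 in every coordinate.
They form a box-shaped grid of mesh 2 with $\Omega(q^{d-1}\ell)$ points.
This grid has a Hamiltonian path starting from its corner $(\ell-2,q-4,0)$.
Inserting the midpoints of its edges gives a path in our sense.
Preceded by the cell $(\ell-2,q-3,0)$, this path is a filling.

(c) Such a cell is of one of three kinds.
\begin{itemize}
\item It is an inside cell of a plane of $\Lambda^+$. Then it is on or next to a row of the lid.
\item It is a rim cell, other than $o$, of a plane of $\Lambda$. Then it is on or next to the rim part of the piece in that plane.
\item It is a rim cell $(x,y,c)$, where $c$ is odd and adjacent to some $c_0\in\Lambda$.
\end{itemize}
In the third case we are done if $(x,y)$ belongs to the piece of plane $c_0$, so suppose that it does not.
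If $c_0=0$, then $x=0$, and $(x,y)$ belongs to the ring of the adjacent plane $2c$.
If $c_0\neq0$, then $(x,y)=(\ell,\eta(c_0))$.
The two planes obtained by changing the first coordinate of $c$ by $\pm1$ lie in $\Lambda\cup\Lambda^+$, and the formula for $\eta$ gives them different values.
Take the one whose value is not $\eta(c_0)$.
Its piece contains $(x,y)$, whether it is a ring, a lid or the main piece.
\end{proof}

The next lemma joins the pieces, using a third dimension to avoid crossings.

\begin{lemma}\label{lem:join}
Let $b_1,\dots,b_{2\nu}\in[-L,L]^{d-1}$ be pairwise at distance at least 2, and grouped in pairs in any way.
Assume $d\geq3$ or $\nu=1$.
Then the cells $(0,b_r)$ can be joined in these pairs by $\nu$ paths, pairwise apart, all of whose other cells have $x\geq1$.
The paths have $O(L)$ cells, with a constant depending only on $d$ and $\nu$.
\end{lemma}
\begin{proof}
For $d=2$, use a segment of the line $x=1$.
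For $d\geq3$, write $b_r=(y_r,c_r)$, numbered so that $y_1\geq\dots\geq y_{2\nu}$.
Put $Y_r=L+2(2\nu+1-r)$ and $c^*=(L+2,0,\dots,0)$.
If $b_r$ belongs to the $j$-th pair, strand $r$ starts at $(0,b_r)$ and has four legs.
It moves along $x$ to $x=2r$, along $y$ to $y=Y_r$, along $x$ to $x=4\nu+2j$, and finally by a monotone walk in $c$ to $c^*$.
Each strand is monotone in every coordinate, so it is a path.

Let $r<r'$.
The first two legs of strand $r$ are apart from the first leg of strand $r'$, because $b_r$ and $b_{r'}$ are at distance at least 2 and $y_r\geq y_{r'}$.
They are apart from its other legs because $2r\leq2r'-2$.
The last two legs of strand $r$ are apart from all of strand $r'$ because $Y_r\geq Y_{r'}+2$.

Join the two strands of each pair by a segment parallel to the $y$ axis.
The choice of $c^*$ keeps this segment apart from the first three legs of every strand.
Its $x$ coordinate keeps it apart from the fourth legs and the segments of the other pairs.
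\end{proof}

\section{Impossibility Results}\label{sec:imp}

\subsection{Paths: the Keyhole Trick}

Our paths start with a comb, whose teeth point left or right according to a word $u$.
They then come back and build the cage with its keyhole facing one chosen tooth, and they end with a longest filling.
If that tooth points right, the room is closed, and the minimum firing time lets the last cell fire almost as soon as it wakes up.
If it points left, the squad has to wait.
The last cell must therefore learn a letter of $u$ from the few waves that have had time to reach it.
These waves left the comb before it was known which letter would matter.

\begin{figure}
\centering
\begin{tikzpicture}[scale=.22]
\fill[yellow!30] (4,2) rectangle (22,6);
\node at (13,4) {$\hall$};
\draw[very thick,red] (-4,18)--(-4,17)--(-6,17)--(-6,15)--(-4,15)--(-4,3)--(-2,3)--(-2,1)--(-4,1)--(-4,0);
\draw[very thick,gray] (-4,0)--(-4,-6)--(30,-6)--(30,-2)--(24,-2);
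\draw[very thick] (24,-2)--(0,-2)--(0,0)--(24,0)--(24,10)--(0,10)--(0,4)--(2,4)--(2,8)--(22,8);
\fill (22,8) circle (.4); \node at (22.9,7.1) {\small $z$};
\draw (0,2) circle (.4); \node at (1.3,2) {\small $o$};
\fill[red] (-4,18) circle (.4); \node at (-2.7,18) {\small $g$};
\node[left] at (-4,2) {\small $u_i=1$};
\node[left] at (-6,16) {\small $u_{i-1}=0$};
\end{tikzpicture}
\caption{\label{fig:cage}The path $K_u$ for $d=2$, not to scale. The comb is red, the link is grey and the main piece of the cage is black. Tooth $i$ points right and plugs the keyhole.}
\end{figure}

\begin{theorem}\label{thm:path}
For every $d\geq2$ there are $\gamma>0$ and $N_0$ with the following property.
If $A$ is a solution for $\PATH_d$ with $s$ states and $N\geq N_0$, then some path $C$ with at most $N$ cells satisfies
\[\ft(C,A)\ \geq\ \mft(C)+\frac{\gamma N}{\log s}-2 .\]
\end{theorem}

\begin{proof}
Fix $q\geq10$ with $q\equiv2\pmod4$ and $\alpha q^{d-1}>\beta q^{d-2}+2$.
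Let $\nu$ be the number of pieces of the cage, which does not depend on $\ell$.
Put $m=\lfloor\varepsilon\ell\rfloor$, where $\varepsilon>0$ is small and $\ell$ is large.
All conditions imposed below on $\varepsilon$ and $\ell$, and all implied constants, depend only on $d$.
In particular we assume $m\geq\max(4,2\nu)$.

\emph{The comb.}
For $u\in\{0,1\}^m$ and $1\leq i\leq m$, define a path $P_u$ in plane $0$ as follows.
Put $y_j=2+(i-j)(q+4)$ for $1\leq j\leq m$, so that $y_i=2$.
The path starts with the general at $(-4,y_1+2)$ and runs down the line $x=-4$.
For each $j$, it goes from $(-4,y_j+1)$ to $(-4,y_j-1)$ by a detour through the corners $(x_j,y_j+1)$ and $(x_j,y_j-1)$, where $x_j=-2$ if $u_j=1$ and $x_j=-6$ if $u_j=0$.
Let $j_0$ be the index along $P_u$ of the cell $(-4,y_m-2)$.
The path continues straight down for $m$ more cells and stops, at a height $Y\leq-4$.
Changing $i$ only translates $P_u$, and $j_0$ depends on neither $u$ nor $i$.

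\emph{Two words that look alike.}
Put $w=\lfloor(m-1)/\log s\rfloor-1$, so that $w<m$.
Run $A$ on $P_u$, and call \emph{signature} of $u$ the sequence of states of the cell of index $j_0$ at times $j_0,\dots,j_0+w$.
By Lemma~\ref{lem:cone}(b), this cell takes the same sequence of states in every path that begins with $P_u$.
There are at most $s^{w+1}<2^m$ signatures, so two distinct words $u$ and $u'$ have the same one.
Exchanging them if necessary, fix $i$ with $u_i=1$ and $u'_i=0$.

\emph{Adding the cage.}
Prolong $P_u$ along the line $y=Y$ of plane $0$ up to $x=\ell$.
The result is apart from the cage.
Its end, together with the ends of the pieces other than $z$, gives $2\nu$ cells with $x=\ell$.
Prolong these in the $x$ direction up to some $x=X\geq\ell+1$, and join them there by Lemma~\ref{lem:join} with $L=O(m)$.
Choose the pairs so as to get a single path $K_u=(v_0,\dots,v_h)$ that begins with $P_u$, runs through all the pieces and ends at $v_h=z$.

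For $X=\ell+1$ and small $\varepsilon$, Lemma~\ref{lem:cage} gives
\[h\leq\beta q^{d-2}\ell+\ell+O(m)\leq(\beta q^{d-2}+2)\ell<E .\]
Increasing $X$ by one adds $2\nu$ cells.
We can therefore choose $X$ so that
\begin{equation}\label{eq:tune}
h\leq E<h+2\nu .
\end{equation}
Let $K_{u'}$ be the same path with $P_{u'}$ in place of $P_u$.
In both paths, the cells that do not belong to the cage are apart from $\room$.
So, if $S$ is a filling with $E$ cells, both $C=K_uS$ and $C'=K_{u'}S$ are paths.
They have $n=h+1+E$ cells, and they coincide from index $j_0-1$ on.

\begin{claim}\label{cl:closed}
$\mft(C)\leq n$.
\end{claim}
\begin{proof}[Proof of the claim]
Since $u_i=1$, the path $K_u$ contains $(-2,2,0)$, which is adjacent to $(-1,2,0)$.
By Lemma~\ref{lem:cage}(c), a path that prolongs $K_u$ cannot enter $\partial\room$.
So it stays in $\room$ and has at most $E$ further cells.

Let $M$ consist of the first cell of $S$.
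In a region that continues $(K_u,M)$, a shortest walk from $z$ to a cell outside $K_u$ prolongs $K_u$ into a path, so it has length at most $E$.
The cells of $K_u$ are within distance $h\leq E$ of $z$.
Apply Lemma~\ref{lem:wire} with $\theta=h$ and $D=E$.
\end{proof}

\begin{claim}\label{cl:open}
The prefix $Q$ of $C'$ that ends at index $h+m$ can be prolonged into arbitrarily long paths.
\end{claim}
\begin{proof}[Proof of the claim]
Call a cell \emph{free} if it is not in $Q$ and is adjacent to no cell of $Q$ except possibly the last one.
It suffices to connect the last cell of $Q$ to infinitely many cells through free cells, because shortest such connections prolong $Q$ into paths.

The first $m$ cells of $S$ have $x\geq\ell-m-2$.
Hence the box $\hall'=\hall\cap\{x\leq\ell-m-4\}$ is free.
For small $\varepsilon$,
\[|\room\setminus\hall'|\leq\beta q^{d-2}\ell+O(m)<E ,\]
so $S$ visits $\hall'$, necessarily after its first $m$ cells.
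The cells of $S$ after the first $m$ are free, because $C'$ is a path.
They therefore connect the end of $Q$ to $\hall'$.

From the cell $(4,2,0)$ of $\hall'$, move in plane $0$ through the keyhole to $(-2,2)$.
Then go up to $(-2,q+2)$, right to $(0,q+2)$, and up for ever.
All these cells are free.
Indeed, tooth $i$ of $u'$ points left, the teeth above it lie at heights at least $q+5$, and the comb lies in $x\leq-2$.
\end{proof}

Let $T=\ft(C,A)$ and suppose that $T\leq n-1+w$.
For all $j\geq j_0$ and $t\leq j+w$, the cell of index $j$ has the same state at time $t$ in $C$ and in $C'$.
For $j=j_0$ this follows from Lemma~\ref{lem:cone}(a) and the equality of signatures.
For $j>j_0$ it follows by induction on $t$, since the state depends on those of the cells $j-1$, $j$ and $j+1$ at time $t-1\leq(j-1)+w$.
In particular the last cell of $C'$ first fires at time $T$.
As $A$ is a solution, the general of $C'$ fires at time $T$ too.

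By Claim~\ref{cl:open}, there is a path $C''$ that begins with $Q$ and has radius greater than $T$.
By \eqref{eq:tune},
\[T\leq h+E+w<2h+2\nu+w\leq2(h+m).\]
Lemma~\ref{lem:cone}(b), applied to $Q\subseteq C'$ and to $Q\subseteq C''$, shows that the general of $C''$ fires at time $T$.
This contradicts Lemma~\ref{lem:cone}(a).

Hence $\ft(C,A)\geq n+w\geq\mft(C)+w$, by Claim~\ref{cl:closed}.
Finally, $n\leq2|\room|+1\leq\kappa\ell$ for some constant $\kappa$.
Given a large $N$, take $\ell=\lfloor N/\kappa\rfloor$.
Then $m-1\geq\gamma N$ for some constant $\gamma>0$, and $w\geq\gamma N/\log s-2$.
\end{proof}

\begin{corollary}\label{cor:none}
Let $d\geq2$ and $\PATH_d\subseteq\Gamma\subseteq\REG_d$.
Then $\Gamma$ has no minimal-time solution.
More precisely, for $N\geq N_0$, a solution for $\Gamma$ that achieves $\mft_\Gamma$ on all paths of at most $N$ cells has at least $2^{\gamma N/2}$ states.
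\end{corollary}
\begin{proof}
Such a solution is a solution for $\PATH_d$.
By \eqref{eq:sub}, it satisfies $\ft(C,A)\leq\mft(C)$ on these paths.
Theorem~\ref{thm:path} then gives $\gamma N/\log s\leq2$.
\end{proof}

\subsection{Regions: the Price of a Single Bridge}

The delay in Theorem~\ref{thm:path} shrinks as the number of states grows.
A region, however, can hold much more information than its radius, and this gives a bound that is independent of the automaton.
We take two interlocking combs joined by a single edge.
The space between them is divided into many corridors, and each corridor is closed only if the two combs have pegs at the same height.
Checking all the corridors is an equality test that is too large for the edge.
A squad that cannot make this check must make the three trips of Example~\ref{ex:three}.

\begin{figure}
\centering
\begin{tikzpicture}[scale=.2]
\draw[very thick,red] (-2,1)--(-2,20)--(36,20);
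\draw[very thick,red] (0,20)--(0,2) (8,20)--(8,4) (8,8)--(9,8);
\draw[very thick,blue] (-2,0)--(36,0);
\draw[very thick,blue] (4,0)--(4,16) (13,0)--(13,16) (13,12)--(12,12);
\draw (-2,0)--(-2,1);
\fill[red] (-2,1) circle (.4); \node[left] at (-2,1) {\small $g$};
\draw[very thick] (0,2)--(2,2)--(2,18)--(6,18)--(6,2);
\fill (6,2) circle (.4);
\draw[dashed] (6,2)--(11,2)--(11,10)--(10,10)--(10,18)--(15,18)--(15,2)--(17,2)--(17,18)--(19,18)--(19,2)--(21,2)--(21,18);
\node at (25,10) {$\cdots$};
\end{tikzpicture}
\caption{\label{fig:reg}The first block of $C(a,b)$ for $p=2$ and $H=20$. The upper part is red, the lower part is blue and the arm is black. The pegs are at different heights, so the arm can be prolonged along the dashed line.}
\end{figure}

\begin{theorem}\label{thm:reg}
Let $d\geq2$, let $A$ be a solution for $\REG_d$, and let $p\geq2$ be even.
For every large enough $H$ there is a region $C$ such that
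\[\rad(C)\geq pH-2,\qquad \mft(C)\leq(p+67)H,\qquad \ft(C,A)\geq3pH-6 .\]
\end{theorem}

\begin{proof}
Assume $H\geq\max(16,2p)$.
Put $k=\lfloor H/p\rfloor\geq2$, $\mu=\lfloor H/4\rfloor-3$, $B=12p+12$ and $W=kB\leq18H$.
For $a,b\in\{1,\dots,\mu\}^k$ we define a region $C(a,b)$ (see Figure~\ref{fig:reg}).
Cells given by two coordinates lie in plane $0$.

\emph{The core.}
The general is $g=(-2,1)$.
The \emph{upper part} contains the segments $\{-2\}\times[1,H]$ and $[-2,W]\times\{H\}$.
The \emph{lower part} contains the segment $[-2,W]\times\{0\}$.
Each $j\in\{1,\dots,k\}$ has a \emph{block}, in which we measure $x$ from $(j-1)B$.
In block $j$:
\begin{itemize}
\item the upper part contains the wall $\{0\}\times[2,H]$, the walls $\{4i\}\times[4,H]$ for $i=2,4,\dots,p$, and the \emph{peg} $(4p+1,\,4a_j+4)$;
\item the lower part contains the walls $\{4i\}\times[0,H-4]$ for $i=1,3,\dots,p-1$, the wall $\{4p+5\}\times[0,H-4]$, and the \emph{peg} $(4p+4,\,4b_j+4)$.
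\end{itemize}
All pegs have heights between $8$ and $H-8$.
If $d\geq3$, then for each unit vector $f$ of $\Z^{d-2}$, of either sign, the upper part also contains the cell $(-2,1,f)$ and the sheet $[-2,W]\times[0,H]\times\{2f\}$.
The \emph{core} $K(a,b)$ is the union of the two parts.
Inside it, every cell is within distance $2H+W\leq20H$ of $g$.

\emph{The arms.}
Each block has an \emph{arm}, which starts at the mouth $(1,2)$ and runs through the corners
\[(2,2),\ (2,H-2),\ (6,H-2),\ (6,2),\ (10,2),\ \dots,\ (4p-2,2).\]
An arm is a path of $pH-2$ cells, and it touches the core only through the edge from its mouth to $(0,2)$.
Let $e_j$ be the last cell of arm $j$, and let $M$ be the set of the $k$ mouths.
The region $C(a,b)$ is the union of the core and the arms.
It continues $(K(a,b),M)$, and for $j\neq j'$ it satisfies
\begin{equation}\label{eq:far}
\dist(g,e_j)\geq pH-2,\qquad\dist(e_j,e_{j'})\geq2(pH-2).
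\end{equation}
The only edge between the lower part and the rest of $C(a,b)$ joins $(-2,0)$ to $g$.
We call it the \emph{bridge}.

\begin{claim}\label{cl:eq}
$\mft(C(a,a))\leq(p+67)H$.
\end{claim}
\begin{proof}[Proof of the claim]
Take any region that continues $(K(a,a),M)$.
Each of its cells outside the core is joined to a mouth, say that of block $j$, by a walk that starts at this mouth and is afterwards apart from the core.
We bound the number of cells that such walks can reach.

The sheets, the two horizontal segments and the wall at $x=0$ confine the walk to plane $0$, to $2\leq y\leq H-2$ and to $x\geq1$, as long as $x\leq4p+4$.
We show that it never reaches $x=4p+4$.
Because of the wall at $x=4p+5$, it could first do so only at a height $y\geq H-3$.
It would then come from the set
\[Z=\{(x,y):x\in\{4p+2,4p+3\},\ y>4a_j+4\}.\]
But the walk cannot enter $Z$ from the left, because of the wall at $x=4p$.
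Nor can it enter from below, because both cells just below $Z$ are adjacent to pegs.

So the reachable cells have $1\leq x\leq4p+3$.
They comprise the mouth, at most $H$ cells in each of the columns $x=2,6,\dots,4p-2$, at most 6 cells with $|x-4i|\leq1$ for each $i=1,\dots,p$, and at most $2H$ cells with $x\geq4p+2$.
This makes at most $(p+6)H$ cells.
Apply Lemma~\ref{lem:wire} with $z=g$, $\theta\leq40H$ and $D=(p+26)H$.
\end{proof}

\begin{claim}\label{cl:neq}
If $a\neq b$, then $\ft(C(a,b),A)\geq3pH-6$.
\end{claim}
\begin{proof}[Proof of the claim]
Choose $j$ with $a_j\neq b_j$ and prolong arm $j$ as follows.
From $e_j$, move right to whichever of the columns $x=4p+2$ and $x=4p+3$ is not obstructed by the peg of smaller height.
Go up until two cells above that peg, and change to the other of these two columns.
The second peg is at least four cells higher than the first, so we can continue up to $y=H-2$.
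Move right to $x=4p+7$.
Then zigzag through the $4p$ columns $x=4p+7,4p+9,\dots,12p+5$, between the heights $2$ and $H-2$.

The new cells form a path of at least $4p(H-3)\geq3pH$ cells, which touches $C(a,b)$ only at $e_j$.
By Lemma~\ref{lem:cone}(a), $A$ does not fire the prolonged region before time $3pH$.
By Lemma~\ref{lem:cone}(b) and \eqref{eq:far}, the end of any other arm behaves in the same way in both regions before time $3(pH-2)$.
So it does not fire before that time in $C(a,b)$ either.
\end{proof}

Let $s$ be the number of states of $A$.
For each $a$, record the states of the two ends of the bridge in $C(a,a)$ at all times $t<3pH$.
There are at most $s^{6pH}$ possible records, and there are $\mu^k$ vectors $a$.
Since $k\geq H/(2p)$, we have $\mu^k>s^{6pH}$ as soon as $\log\mu>12p^2\log s$, which holds for large $H$.
So two distinct vectors $a$ and $b$ have the same record.

The lower part of $C(a,b)$ is that of $C(b,b)$, and the rest is as in $C(a,a)$.
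By induction on $t<3pH$, the lower part evolves as it does in $C(b,b)$, and the rest evolves as it does in $C(a,a)$.
Indeed, the two sides interact only through the bridge, where the records agree.
If $C(a,a)$ fired before time $3pH-6$, then so would the general of $C(a,b)$, contradicting Claim~\ref{cl:neq}.
By Claim~\ref{cl:eq} and \eqref{eq:far}, the region $C=C(a,a)$ has all the required properties.
\end{proof}

\begin{corollary}\label{cor:three}
For every $d\geq2$,
\[\min_A\ \limsup_{\rad(C)\to\infty}\ \frac{\ft(C,A)}{\mft(C)}=3,\]
where $A$ ranges over the solutions for $\REG_d$ and $C$ over $\REG_d$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:reg}, the upper limit is at least $3p/(p+67)$ for every even $p$, hence at least 3.
The solution of \cite{NH} attains 3, because $\mft(C)\geq\rad(C)$ by Lemma~\ref{lem:cone}(a).
\end{proof}

\section{Discussion}

The existence question for minimal-time solutions is now settled for paths and regions in every dimension, and for regions we also know the exact loss.
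For paths we do not.
When the general is at an end, treating the path as a straight line gives ratio 2 to the minimum firing time, while Theorem~\ref{thm:path} gives only $1+\Omega(1/\log s)$.
Is there a lower bound greater than 1 that does not depend on $s$?
Counting alone seems unlikely to give one, since a path of $n$ cells is described by $O(n)$ bits and a large alphabet transmits these in a small fraction of $n$ steps.
The computational arguments of \cite{Kob01,GK} may be the right tool there.

In dimension 2, all the regions used in the proof of Theorem~\ref{thm:reg} are trees, so forbidding cycles does not help.
They are very large, however: the proof takes $H$ exponential in $p^2\log s$.
It would be interesting to know how quickly the worst ratio of an $s$-state solution must approach 3 as the radius grows.

Finally, both proofs rely on parts of a shape that are close in the grid and far apart in the network.
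This suggests studying classes in which the two distances are comparable, and asking which of them have minimal-time solutions.

\end{document}
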